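\documentclass[11pt]{article}

\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Kiss}{\operatorname{Kiss}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hyp}{\mathbb{H}}

\begin{document}

\noindent{\Large\scshape Kissing numbers for surfaces via the triangle inequality}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.} Parlier proved that a closed hyperbolic surface of genus $g$ with systole at most $\ell$ has at most $100\,(g-1)\,e^{\ell/2}/\ell$ systoles. We give a short proof of this bound, with the same constant. Averaging produces a point that is close to many systoles. The triangle inequality then turns these systoles into well separated points on a single circle, and the length of that circle gives the bound.

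\vspace{1cm}

\section{Introduction}

The kissing number of a euclidean lattice is the number of its shortest non-zero vectors. The classical way to bound it is to regard these vectors as well separated points on a sphere, which has room for only so many of them. Shortest vectors correspond to shortest closed geodesics, or {\it systoles}, of the quotient torus, and this led Schmutz Schaller to the following question.

\medskip
{\it How large can the number of systoles of a closed hyperbolic surface be, given its genus?}
\medskip

We write $\sys(S)$ for the length of the systoles of a closed oriented hyperbolic surface $S$, and $\Kiss(S)$ for their number, counted without orientation. Schmutz Schaller found surfaces of arbitrarily large genus $g$ with at least $g^{4/3-\varepsilon}$ systoles \cite{SS97}, and conjectured that the exponent $4/3$ is the right one \cite{SS98}. The basic upper bound is due to Parlier, and it is the subject of this note.

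\begin{theorem}[{Parlier \cite[Theorem 1.3]{Pa}}]\label{thm:intro}
There is a universal constant $U$ such that, if $S$ is a closed hyperbolic surface of genus $g$ and $\ell=\sys(S)$, then
$$
\Kiss(S)\le U\,\frac{e^{\ell/2}}{\ell}\,g.
$$
\end{theorem}

Two consequences, also from \cite{Pa}, are that kissing numbers grow sub-quadratically and that a surface with many systoles must have long ones.

\begin{corollary}\label{cor:subquad}
Every closed hyperbolic surface of genus $g$ satisfies $\Kiss(S)\le 200\,g^2/\log g$.
\end{corollary}

\begin{corollary}\label{cor:linear}
Let $f(g)=o(\log g)$ and $\varepsilon>0$. If $g$ is large enough, every closed hyperbolic surface of genus $g$ with $\sys(S)\le f(g)$ satisfies $\Kiss(S)\le g^{1+\varepsilon}$.
\end{corollary}

We know of two earlier proofs of Theorem \ref{thm:intro}. Parlier's rests on three trigonometric estimates: for the distance between disjoint systoles, for the angle between crossing systoles, and for the position of the crossing point. He then covers $S$ by disks of radius about $e^{-\ell/4}$ and counts incidences between disks and systoles. This method was extended to cusped surfaces by Fanoni and Parlier \cite{FP}, and it is used in recent work of Aougab, Gaster and Miller \cite{AGM}. The second proof, by Fortier Bourque and Petri \cite{FBP1}, applies the Selberg trace formula to a suitable test function. It works in every dimension and gives better constants than ours (see also \cite{FBP3}).

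The proof given here goes back to the argument for lattices. The only obstacle is that the systoles of a hyperbolic surface need not pass through a common point. However, by averaging, some point lies within distance $1/3$ of at least a constant times $\Kiss(S)\,\ell/g$ of them, counted with multiplicity. In the universal cover, these systoles give translates of that point which are at least $\ell$ apart and at distance roughly $\ell$ from it. We slide the translates radially onto a circle of radius slightly more than $\ell/2$. They remain at least $1$ apart, and the circle has length of order $e^{\ell/2}$. This is the whole argument, apart from the classical case of short systoles. It uses no trigonometry of triangles or pants, no covering of the surface and no spectral theory.

The ingredients have precedents. Radial projection is the usual way to bound kissing numbers, and Dostert and Kolpakov \cite{DK} apply the spherical cap method to tangent balls in hyperbolic space. The averaging is the standard unfolding over an annular cover, which also underlies the geometric side of the trace formula \cite[Chapter 9]{Bu}. The closest argument in spirit is the bound of Fortier Bourque and Petri for graphs \cite{FBP2}, where a pointed shortest cycle is recovered from slightly more than its first half.

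The paper \cite{Pa} also constructs surfaces of variable curvature with many systoles. That result is independent of Theorem \ref{thm:intro} and is not discussed here.

\section{Bounds on numbers of systoles}

Throughout, $S=\Gamma\backslash\Hyp$ is a closed oriented hyperbolic surface of genus $g\ge 2$, with $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$, and $s=\sys(S)$. We use the following textbook facts (see \cite{Bu}). The area of $S$ is $4\pi(g-1)$, and $S$ contains at most $3g-3$ disjoint simple closed geodesics. A circle of radius $R$ in $\Hyp$ has length $2\pi\sinh R$. In Fermi coordinates along a line, the metric of $\Hyp$ is $d\rho^2+\cosh^2\!\rho\,dt^2$.

\subsection{Geometric properties of systoles}

Every non-trivial element of $\Gamma$ is hyperbolic, with translation length at least $s$. Hence
\begin{equation}\label{eq:sep}
d(\gamma x,\delta x)\ge s\qquad\text{for all $x\in\Hyp$ and all distinct $\gamma,\delta\in\Gamma$.}
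\end{equation}
Call a line in $\Hyp$ {\it systolic} if it is a lift of a systole. Systoles are primitive, so the stabilizer in $\Gamma$ of a systolic line is generated by an element of translation length $s$.

The first lemma is a kissing number bound for disks of radius $s/2$ that are only required to nearly touch the central one.

\begin{lemma}\label{lem:circle}
Suppose $s\ge 5/3$, and let $x\in\Hyp$. Let $P\subset\Hyp$ be a set of points at mutual distance at least $s$, with $s\le d(x,p)\le s+2/3$ for all $p\in P$. Then
$$
\#P<\pi\,e^{s/2+7/6}.
$$
\end{lemma}

\begin{proof}
Put $R=s/2+7/6$. For $p\in P$, let $p'$ be the point at distance $R$ from $x$ on the ray from $x$ through $p$. We have
$$
-\frac{s-1}{2}\;\le\; s-R\;\le\; d(x,p)-R\;\le\; s+\frac23-R\;=\;\frac{s-1}{2},
$$
where the first inequality is the assumption $s\ge 5/3$. Thus $d(p,p')\le (s-1)/2$, and for distinct $p,q\in P$ the triangle inequality gives
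$$
d(p',q')\ge s-(s-1)=1.
$$
So, on the circle of radius $R$ about $x$, the open arcs of length $1$ centered at the points $p'$ are disjoint. Therefore $\#P\le 2\pi\sinh R<\pi e^R$.
\end{proof}

The second lemma deals with short systoles. It is a special case of Keen's collar lemma \cite{Ke}. To be self-contained, we recall the classical commutator argument.

\begin{lemma}\label{lem:short}
If $s<5/3$, then $\Kiss(S)\le 3g-3$.
\end{lemma}

\begin{proof}
It suffices to show that the systoles are simple and pairwise disjoint. If not, two systolic lines cross. After conjugation, their stabilizers are generated by
$$
\gamma=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
\delta=\begin{pmatrix}t&u\\v&w\end{pmatrix},\qquad t+w=2\cosh(s/2).
$$
The fixed points of $\delta$ lie on opposite sides of $0$ and have product $-u/v$, so $uv>0$. Also $uv=tw-1\le\sinh^2(s/2)$, and $\sinh(s/2)<\sinh(5/6)<1$. Hence
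$$
\tr(\gamma\delta\gamma^{-1}\delta^{-1})=2-4uv\sinh^2(s/2)
$$
lies in $(-2,2)$. This is impossible, since $\Gamma$ has no elliptic elements.
\end{proof}

\subsection{Proof of the upper bound}

We prove Theorem \ref{thm:intro} in its explicit form, which is \cite[Theorem 2.9]{Pa}.

\begin{theorem}\label{thm:main}
If $S$ is a closed hyperbolic surface of genus $g$ and $\sys(S)\le\ell$, then
$$
\Kiss(S)\le 100\,(g-1)\,\frac{e^{\ell/2}}{\ell}.
$$
\end{theorem}

\begin{proof}
The function $\varphi(t)=e^{t/2}/t$ decreases on $(0,2]$ and increases on $[2,\infty)$, so $\varphi\ge e/2>1.35$. If $s<5/3$, the theorem therefore follows from Lemma \ref{lem:short}. Assume that $s\ge 5/3$.

For $x\in\Hyp$, let $m(x)$ be the number of systolic lines at distance at most $1/3$ from $x$. This function is $\Gamma$-invariant, so it descends to $S$. We compare its mean with its maximum.

\medskip
\noindent\underline{Some point is close to many systolic lines}
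\smallskip

Fix a systole $\alpha$ and a lift $A$ of $\alpha$, with stabilizer $\langle\gamma\rangle$. Let $T$ be the closed $1/3$-neighborhood of $A$. The annulus $\langle\gamma\rangle\backslash T$ has area
$$
s\int_{-1/3}^{1/3}\cosh\rho\,d\rho>\frac{2s}{3}.
$$
It maps to $S$ by a local isometry, which need not be injective. The preimages of the point $\Gamma x\in S$ correspond to the cosets $\langle\gamma\rangle\delta$ with $\delta x\in T$, and hence to the lifts $\delta^{-1}A$ of $\alpha$ at distance at most $1/3$ from $x$. So the number of such lifts, integrated over $S$, equals the area of the annulus. Summing over all systoles gives $\int_S m>\frac{2s}{3}\Kiss(S)$. As $S$ has area $4\pi(g-1)$, there is a point $x\in\Hyp$ with
\begin{equation}\label{eq:lower}
m(x)>\frac{s\,\Kiss(S)}{6\pi(g-1)}.
\end{equation}

\medskip
\noindent\underline{No point is close to too many systolic lines}
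\smallskip

Let $A$ be a systolic line containing a point $y$ with $d(x,y)\le 1/3$, and let $\gamma$ be either of the two generators of its stabilizer. Then
$$
d(x,\gamma x)\le d(x,y)+d(y,\gamma y)+d(\gamma y,\gamma x)\le s+\frac23.
$$
A non-trivial element of $\Gamma$ has only one axis, so we obtain $2m(x)$ distinct elements $\gamma$ in this way. By \eqref{eq:sep}, the points $\gamma x$ are at distance at least $s$ from $x$ and from each other. Lemma \ref{lem:circle} now gives
\begin{equation}\label{eq:upper}
2m(x)<\pi\,e^{s/2+7/6}.
\end{equation}

\medskip
Together, \eqref{eq:lower} and \eqref{eq:upper} yield
$$
\Kiss(S)<3\pi^2e^{7/6}\,(g-1)\,\frac{e^{s/2}}{s}<96\,(g-1)\,\varphi(s).
$$
It remains to replace $s$ by $\ell$. Since $5/3\le s\le\ell$ and $\varphi(5/3)<1.39$, we have
$$
\varphi(s)\le\max\{\varphi(5/3),\varphi(\ell)\}\le\frac{1.39}{1.35}\,\varphi(\ell),
$$
and $96\cdot 1.39/1.35<100$.
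\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:subquad} and \ref{cor:linear}]
By \eqref{eq:sep}, an open disk of radius $s/2$ embeds in $S$. Hence $2\pi(\cosh(s/2)-1)\le4\pi(g-1)$, and so $s<2\log(4g)$. Theorem \ref{thm:main} with $\ell=2\log(4g)$ gives the first corollary. For the second, take $g$ large enough that $f(g)\le 2\varepsilon\log g$ and $2\varepsilon\log g\ge100$, and apply Theorem \ref{thm:main} with $\ell=2\varepsilon\log g$.
\end{proof}

\begin{remark}
The two main steps work in any dimension. Let $M$ be a closed hyperbolic $n$-manifold with systole $s\ge5/3$. The annulus is replaced by a tube of volume $c_n s$, with $c_n>0$ depending only on $n$. The points $p'$ of Lemma \ref{lem:circle} are centers of disjoint open balls of radius $1/2$ inside a ball of radius $s/2+5/3$, so there are at most $C_n\,e^{(n-1)s/2}$ of them. It follows that
$$
\Kiss(M)\le\frac{C_n}{2c_n}\,\vol(M)\,\frac{e^{(n-1)s/2}}{s}.
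$$
For such manifolds, this recovers \cite[Theorem 1.1]{FBP1} without the trace formula.
\end{remark}

\end{document}
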